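\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\mcwd}{multiply connected wandering domain}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem~A}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Sharp asymptotics in wandering domains]{Sharp asymptotics in multiply connected wandering domains of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Rippon and Stallard showed that, in a {\mcwd} $U$ of a {\tef} $f$, the quotients $\log|f^n(z)|/\log|f^n(z_0)|$ tend to a harmonic function, and that the domains $f^n(U)$ contain large annuli. We replace this logarithmic statement by an asymptotic formula for $f^n(z)$ itself. The relative error is a negative power of $|f^n(z_0)|$, with the best possible exponent. We also determine the annuli up to bounded factors and prove several converse results. For functions of finite order, a necessary and sufficient condition for such a domain to exist is given in terms of the moduli of the Taylor coefficients alone; for infinite order no such condition is possible. Finally, we determine all the conformal types of finitely connected Fatou components of {\tef}s.
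\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef} with iterates $f^n$. These form a normal family on a maximal open set $F(f)$, the {\it Fatou set}, whose complement $J(f)$ is the {\it Julia set}; see \cite{B93} for background. Baker \cite{Ba76} found the first entire function with a wandering domain, and that domain is multiply connected. He later showed \cite{Ba84} that every multiply connected Fatou component $U$ is wandering. Its images $U_n=f^n(U)$ are bounded Fatou components which tend to $\infty$, and $U_{n+1}$ surrounds $U_n$ and $0$ when $n$ is large. Zheng \cite{Z06} proved that the $U_n$ contain annuli $A(s,S)=\{z:s<|z|<S\}$ with $S/s\to\infty$.

The dynamics in $U$ was described by Bergweiler, Rippon and Stallard. The following statement combines Theorems 1.1, 1.2, 1.5(a) and 1.6(a) of \cite{BRS}; the locally uniform convergence is in Section~4 there.

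\begin{thma}
Let $f$ be a {\tef} with a {\mcwd} $U$, let $z_0\in U$ and put $r_n=|f^n(z_0)|$. Then $\log|f^n|/\log r_n$ converges locally uniformly in $U$ to a non-constant positive harmonic function $h$. For large $n$, there is a largest annulus $B_n=A(s_n,S_n)\subset U_n$ containing $f^n(z_0)$, and
\[
\frac{\log s_n}{\log r_n}\to a=\inf_U h\in[0,1),\qquad
\frac{\log S_n}{\log r_n}\to b=\sup_U h\in(1,\infty].
\]
\end{thma}

Theorem~A locates $|f^n(z)|$, $s_n$ and $S_n$ only on a logarithmic scale. It is also shown in \cite[Theorem~5.2]{BRS} that the iterates are powers of conformal maps on large parts of $B_n$, the moduli of these maps being estimated up to factors $\exp O(\sqrt{\log r_n})$. Ferreira \cite{F22}, and Ferreira and Rempe \cite{FR}, have since described the hyperbolic geometry of orbits for meromorphic functions, including absorbing annuli on which $f$ is a power map in conformal coordinates. Sixsmith \cite{S13} related $h$ to the iterates $M^n$ of the maximum modulus $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$.

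Our main result determines $f^n(z)$ up to a factor that tends rapidly to~$1$. With the notation of Theorem~A, put
\[
\theta(z)=\min\{h(z)-a,\;b-h(z)\}>0,\;\;\text{for }z\in U,
\]
and let $k_n$ be the number of zeros of $f$ in $\{z:|z|<r_n\}$. Zeros are always counted with multiplicity.

\begin{theorem}\label{main}
Let $f$ be a {\tef} with a {\mcwd} $U$. There exist $N\in\N$ and $\kappa>0$ such that $d_n=k_N\cdots k_{n-1}\sim\kappa\log r_n$ and the following hold, locally uniformly in $U$, for every $\eps>0$.
\begin{itemize}
\item[(a)] There are constants $c_n\ne0$, domains $V_N\subset V_{N+1}\subset\cdots$ with union~$U$, and analytic functions $\Phi_n$ in $V_n$ satisfying $\Phi_{n+1}(z)=\Phi_n(z)^{k_n}$ and $\log|\Phi_n|=d_nh/\kappa$, such that
\[
f^n(z)=c_n\Phi_n(z)\bigl(1+O(r_n^{-\theta(z)+\eps})\bigr).
\]
\item[(b)] There are $p\in\N$ and a function $\varrho:(a,b)\to(0,\infty)$ such that
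\[
|f^n(z)|=M^{n-p}\bigl(\varrho(h(z))\bigr)\bigl(1+O(r_n^{-\theta(z)+\eps})\bigr).
\]
\end{itemize}
\end{theorem}

{\it Remark}\;\; The $\Phi_n$ are the powers $\Phi^{d_n}$ of a single multivalued function $\Phi$, an analogue of the B\"ottcher function of a polynomial. We construct them by B\"ottcher's telescoping method, taking Theorem~A as our starting point. The number $\varrho(h(z))$ is the value at $f^p(z)$ of the function $R_A$ introduced in \cite{S13}, where its dependence on $h$ alone was already proved.

By \cite[Theorem~1.2]{BRS}, the $n$th image of any neighbourhood of $z_0$ contains $A(r_n^{1-\alpha},r_n^{1+\alpha})$ for some $\alpha>0$ and all large $n$. Theorem~\ref{main} shows that the image of a disc is in fact asymptotically a round annulus.

\begin{theorem}\label{disc}
Let $f$ and $U$ be as in Theorem~\ref{main}, let $D$ be an open disc with $\overline D\subset U$, and let $\lambda_n$ and $\Lambda_n$ be the minimum and maximum of $|f^n|$ on $\overline D$. Then, for each $\eps>0$ and all large $n$,
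\[
A((1+\eps)\lambda_n,(1-\eps)\Lambda_n)\subset f^n(D)\subset A(\lambda_n,\Lambda_n).
\]
\end{theorem}

The main terms in Theorem~\ref{main} have constant modulus on each level set of~$h$. So the next result shows that the exponent $\theta$ cannot be increased at any level. It also shows that every pair $(a,b)$ allowed by Theorem~A occurs; examples with $b/a$ close to $1$, and with $b=\infty$, were given in \cite{BRS}.

\begin{theorem}\label{sharp}
Let $0\le a<1<b\le\infty$. There is a {\tef} $f$ of order zero, with a {\mcwd} $U$ and a point $z_0\in U$, for which $\inf h=a$, $\sup h=b$ and, for every arc $\Gamma\subset U$ on which $h$ is constant,
\[
\frac{\max_\Gamma|f^n|}{\min_\Gamma|f^n|}=1+r_n^{-\theta+o(1)}\;\;\text{as }n\to\infty,
\]
where $\theta$ denotes the value of $\theta(z)$ on $\Gamma$.
\end{theorem}

We turn to the size of the annuli $B_n$. Call an interval $(s,S)$, where $0<s<S$, a {\it gap} of $f$ if $f$ omits $0$ and $1$ in $A(M^n(s),M^n(S))$ for every $n\ge0$. This notion involves only the growth and value distribution of $f$.

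\begin{theorem}\label{gaps}
Let $f$ be a {\tef} and let $\alpha>0$. There exist $K=K(\alpha)>1$ and $R=R(f,\alpha)$ such that, for $s\ge R$ and $S\ge s^{1+\alpha}$,
\begin{itemize}
\item[(a)] if $A(s,S)\subset F(f)$, then $(Ks,S/K)$ is a gap;
\item[(b)] if $(s,S)$ is a gap, then $A(Ks,S/K)\subset F(f)$.
\end{itemize}
Hence $f$ has a {\mcwd} if and only if it has a gap $(s,S)$ with $M^n(s)\to\infty$. In that case the radii $s_n$ and $S_n$ in Theorem~A agree, up to bounded factors, with the endpoints of the largest gap containing $r_n$.
\end{theorem}

Part~(a) is a variant of the covering result \cite[Theorem~3.4]{BRS}. Arguments that lead from a large minimum modulus to invariant sequences of annuli appear in \cite[Section~9]{BRS} and \cite{RS15}, and the existence criterion is close to these. The gain in part~(b) is that only a bounded factor is lost.

For functions of finite order there is a more explicit criterion. For $f(z)=\sum_j a_jz^j$, let $\mu(r)=\max_j|a_j|r^j$ be the maximal term, and let $\nu(r)$ be the central index, that is, the largest $j$ attaining this maximum.

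\begin{theorem}\label{taylor}
Let $f$ be a {\tef} of finite order.
\begin{itemize}
\item[(a)] The function $f$ has a {\mcwd} if and only if there are non-empty intervals $(u_n,v_n)$, on each of which $\nu$ is constant, with $u_{n+1}=\mu(u_n)$, $v_{n+1}=\mu(v_n)$ and $u_n\to\infty$. In particular, this property depends only on the numbers $|a_j|$.
\item[(b)] If $f$ has a {\mcwd}, then so does every entire function $g$ with
$\limsup_{r\to\infty}M(r,g-f)/M(r,f)<1$.
\end{itemize}
\end{theorem}

Both parts fail for infinite order; see Example~\ref{ex3}. Part~(b) should be compared with \cite[Theorem~1.9]{BRS}, which holds for all orders but requires $M(r,g-f)\le M(r,f)^\alpha$ with $\alpha<1$.

It is natural to ask which domains and which dynamics can actually occur. For meromorphic functions, every bounded domain that is the interior of its closure is a Fatou component \cite{MRW}, and very general wandering dynamics can be prescribed \cite{EMR}. For entire functions, Kisaka and Shishikura \cite{KS} constructed wandering domains of every finite connectivity. They also showed that if $U$ is multiply and finitely connected, then $f:U_n\to U_{n+1}$ is eventually a covering between doubly connected domains. Up to conformal conjugacy, the eventual dynamics is then determined by the degrees and one modulus.

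Theorem~\ref{main} imposes an arithmetic restriction on $U$: the periods of the harmonic conjugate of $h$ are rational multiples of $2\pi\kappa$. In finite connectivity we show that this is essentially the only restriction. Here $\omega(\cdot,\Gamma,\Omega)$ denotes harmonic measure.

\begin{theorem}\label{classify}
\begin{itemize}
\item[(a)] Let $\Omega$ be a plane domain of finite connectivity at least~$2$. Then $\Omega$ is conformally equivalent to a Fatou component of a {\tef} if and only if no component of $\widehat\C\setminus\Omega$ is a point and, for some boundary component $\Gamma$ and some $\lambda>0$, all periods of the harmonic conjugate of $\omega(\cdot,\Gamma,\Omega)$ lie in $\lambda\Z$.
\item[(b)] Let $(k_n)$ be a sequence of positive integers. There is a {\tef} $f$ with a wandering domain $U$ such that, for large $n$, $U_n$ is doubly connected and $f:U_n\to U_{n+1}$ has degree $k_n$, if and only if $(k_n)$ is unbounded and eventually non-decreasing. In this case the modulus of any one of these domains $U_n$ can be prescribed arbitrarily.
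\end{itemize}
\end{theorem}

We have not obtained a corresponding classification in infinite connectivity. There the periods are still rationally related, but we do not know a necessary and sufficient condition.

Section~2 contains two lemmas about entire functions in annuli. Theorems~\ref{main} and~\ref{disc} are proved in Section~3, and Theorems~\ref{gaps}, \ref{taylor} and~\ref{classify} in Sections~4, 5 and~6. Section~7 contains the examples, including those needed for Theorems~\ref{sharp} and~\ref{classify}.

\section{Estimates for an entire function in an annulus}

Throughout, $f$ is a {\tef} and $\phi(x)=\log M(e^x)$. The function $\phi$ is convex and strictly increasing, and $\phi(x)/x\to\infty$. Hence $\phi(x)/x$ is increasing for large $x$, and $M(Kr)/M(r)\to\infty$ as $r\to\infty$, for each $K>1$. We write $\overline A(s,S)$ for the closure of $A(s,S)$.

The first lemma takes the place of the Harnack estimate in \cite[Theorem~3.1]{BRS}. Its error term decays exponentially with the logarithmic distance to the boundary.

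\begin{lemma}\label{monomial}
There exists $R=R(f)$ with the following property. Suppose that $S>s\ge R$ and $|f|>1$ in $A(s,S)$, and let $z_1,\dots,z_k$ be the zeros of $f$ in $\{z:|z|\le s\}$. Then $k\ge\log M(S/2)/(6\log S)$ and
\[
f(z)=\gamma z^ke^{kE(z)},\;\;\text{for }z\in A(s,S),
\]
where $\gamma\ne0$ is a constant, $E$ is analytic in $A(s,S)$ and
\begin{equation}\label{Ebound}
|E(z)|\le\frac{2s}{|z|}+\frac{8|z|\log S}{S},\;\;\text{for }2s\le|z|\le S/2.
\end{equation}
\end{lemma}

\begin{proof}
For large $R$ we have $|f|\le1$ somewhere in $\{z:|z|\le R\}$, so $k\ge1$ by the minimum principle. Write
\begin{equation}\label{factor}
f(z)=\gamma e^{g(z)}\prod_{j=1}^k(z-z_j),\;\;\text{for }|z|<S,
\end{equation}
with $g$ analytic and $g(0)=0$. The product of $|\gamma|$ and the moduli of the non-zero $z_j$ is the modulus of the first non-zero Taylor coefficient of $f$. Since $f$ has only finitely many zeros in the unit disc, $|\gamma|$ is bounded in terms of $f$ alone. Hence, if $R$ is large,
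\[
-\Re g\le\log|\gamma|+k\log(2S)\le2k\log S
\]
in $A(s,S)$, and so in the whole disc $\{z:|z|<S\}$. The Borel--Carath\'eodory inequality now gives $|g(z)|\le8k|z|(\log S)/S$ for $|z|\le S/2$. Put
\begin{equation}\label{Edef}
kE(z)=g(z)+\sum_{j=1}^k\log(1-z_j/z).
\end{equation}
Then \eqref{Ebound} holds, because $|\log(1-w)|\le2|w|$ for $|w|\le\frac12$. Finally, \eqref{factor} and the bound for $g$ give $\log M(S/2)\le6k\log S$.
\end{proof}

We use Schottky's theorem in the following form. For each $t>0$ there is $C(t)\ge1$ such that, if $g$ is analytic and omits $0$ and $1$ in $A(\rho/2,2\rho)$, and $\min_{|z|=\rho}|g(z)|\le t$, then $M(\rho,g)\le C(t)$.

\begin{lemma}\label{omit}
\begin{itemize}
\item[(a)] Let $w_1\ne w_2$. If $\rho$ is sufficiently large and $f$ omits $w_1$ and $w_2$ in $A(\rho/2,2\rho)$, then $|f(z)|>1$ for $|z|=\rho$.
\item[(b)] If $s$ is sufficiently large, $S\ge4s$ and $A(s,S)\subset F(f)$, then
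\[
f(A(s,S))\supset A(M(s),4M(S/4)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Schottky's theorem applied to $(f-w_1)/(w_2-w_1)$, since $M(\rho)\to\infty$.

For part (b), fix $w_1\in J(f)$ that is a value of $f$, and take $s$ so large that this value is attained in $\{z:|z|<s\}$. Suppose that $|w|>M(s)$ and $w\notin f(A(s,S))$. Then $g=(f-w_1)/(w-w_1)$ omits $1$ in $\{z:|z|<S\}$, omits $0$ in $A(s,S)$, and has a zero in $\{z:|z|<s\}$. By Rouch\'e's theorem, $|g|\le1$ somewhere on $\{z:|z|=S/2\}$. Hence $M(S/2,g)\le C(1)$. As $|w_1|<|w|$, this gives $M(S/2)\le3C(1)|w|$, and so $|w|\ge4M(S/4)$ if $s$ is large.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{disc}}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $U_n\to\infty$, Lemma~\ref{monomial} applies to $B_n$ for large $n$. It shows that $k_n\to\infty$ and
\begin{equation}\label{onestep}
f(w)=\gamma_nw^{k_n}e^{k_nE_n(w)},\;\;\text{for }w\in B_n.
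\end{equation}
Let $C\subset U$ be compact, let $0<\eps<\min_C\theta$, and put $\delta_n(z)=r_n^{-\theta(z)+\eps}$. For large $n$ this decreases with $n$. By Theorem~A, $|f^n(z)|=r_n^{h(z)+o(1)}$ uniformly on $C$. So, by \eqref{Ebound} and Theorem~A, for all large $n$ and all $z\in C$,
\begin{equation}\label{Esmall}
w\in B_n\text{ and }|E_n(w)|\le\delta_n(z),\;\;\text{whenever }\bigl|\log|w/f^n(z)|\bigr|\le1.
\end{equation}
(If $b=\infty$, then the second term in \eqref{Ebound} is smaller than any fixed power of $r_n$.)

{\it (a)} Let $V_n$ be the component containing $z_0$ of the interior of
\[
\{z\in U: f^m(z)\in B_m\text{ and }|E_m(f^m(z))|\le1,\text{ for all }m\ge n\}.
\]
By \eqref{Esmall}, there exists $N$ such that these domains are defined for $n\ge N$, and they increase to $U$. We can assume that $k_n\ge3$ for $n\ge N$. Put $d_N=c_N=1$, $d_{n+1}=k_nd_n$ and $c_{n+1}=\gamma_nc_n^{k_n}$. In $V_n$ define
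\begin{equation}\label{Phi}
\Sigma_n(z)=\sum_{m=n}^\infty\frac{d_n}{d_m}E_m(f^m(z))\quad\text{and}\quad
\Phi_n(z)=\frac{f^n(z)}{c_n}\,e^{\Sigma_n(z)}.
\end{equation}
The series converges uniformly, since $d_n/d_m\le3^{n-m}$. Also $k_n\Sigma_n=k_nE_n\circ f^n+\Sigma_{n+1}$, so \eqref{onestep} gives $\Phi_{n+1}(z)=\Phi_n(z)^{k_n}$ in $V_n$. By \eqref{Esmall},
\begin{equation}\label{Sigma}
|\Sigma_n(z)|\le\tfrac32\delta_n(z),\;\;\text{for }z\in C\text{ and large }n.
\end{equation}
This proves the asymptotic formula.

The functions $d_n^{-1}\log|\Phi_n|$ are restrictions of a single harmonic function $G$ in $U$, and
\[
\log|f^n(z)|-\log r_n=d_n(G(z)-G(z_0))+o(1).
\]
Divide by $\log r_n$ and consider a point $z$ with $h(z)\ne1$. We find that $d_n/\log r_n$ has a limit $\kappa\in(0,\infty)$. It then follows that $G=h/\kappa+t$ in $U$, for some constant $t$. Replacing $\Phi_n$ by $e^{-td_n}\Phi_n$ and $c_n$ by $e^{td_n}c_n$ completes the proof of part~(a). Note that
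\begin{equation}\label{growth}
\log r_{n+1}\sim k_n\log r_n.
\end{equation}

{\it (b)} For $z\in C$, put $x_n=\log|f^n(z)|$, $\delta_n=\delta_n(z)$ and $I_n=[x_n-3\delta_n,x_n]$. Clearly $\phi(x_n)\ge x_{n+1}$. By \eqref{onestep} and \eqref{Esmall}, for large $n$,
\[
\phi(x_n-3\delta_n)\le\log|\gamma_n|+k_nx_n-2k_n\delta_n\le x_{n+1}-k_n\delta_n\le x_{n+1}-3\delta_{n+1}.
\]
Thus $\phi(I_n)\supset I_{n+1}$. By compactness there are points $y_n=y_n(z)\in I_n$ with $y_{n+1}=\phi(y_n)$, for all $n$ larger than a number depending only on $C$ and $\eps$.

The slope of $\phi$ is eventually greater than $2$, so two orbits of $\phi$ that tend to $\infty$ and stay a bounded distance apart coincide. Hence $(y_n(z))$ does not depend on $C$ or $\eps$ and, by part~(a), it depends only on $h(z)$.

Choose $p$ such that $y_n(z_0)$ is defined for $n\ge p-1$. For any $z\in U$ we have $y_n(z)\ge y_{n-1}(z_0)$ for large $n$, by \eqref{growth}. Since $\phi$ maps $[y_{n-1}(z_0),\infty)$ onto $[y_n(z_0),\infty)$, the orbit $(y_n(z))$ can be continued backwards to $n=p$. Part~(b) follows with $\varrho(h(z))=\exp y_p(z)$.
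\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
The second inclusion follows from the maximum and minimum principles. For the first, Theorem~\ref{main} provides an analytic function $g$ near $\overline D$, with $\Re g=h/\kappa$, such that
\[
f^n=c_n\exp(d_ng-\Sigma_n)\quad\text{and}\quad\Sigma_n\to0\text{ uniformly on }\overline D.
\]
Let $t_-$ and $t_+$ be the minimum and maximum of $\Re g$ on $\overline D$. Then $\lambda_n\sim|c_n|e^{d_nt_-}$ and $\Lambda_n\sim|c_n|e^{d_nt_+}$.

Call an open disc {\it good} if it carries a branch of $g^{-1}$ with values in $D$. Each line $\{\Re\zeta=t\}$, $t_-<t<t_+$, contains the centre of a good disc, since $g$ has only finitely many critical points in $D$. At points of $\partial D$ where $\Re g=t_\pm$ we have $g'\ne0$, by Hopf's lemma. So there are also good discs tangent to the lines $\{\Re\zeta=t_\pm\}$.

Fix $\eta>0$. For large $n$ and each $t\in[t_-+2\eta/d_n,t_+-2\eta/d_n]$, some good disc contains a rectangle
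\[
\{\zeta:|\Re\zeta-t|\le\eta/d_n,\;|\Im\zeta-y|\le(\pi+\eta)/d_n\}.
\]
Away from $t_\pm$ this follows by compactness. Near $t_\pm$ it holds because the vertical chord of a tangent disc at depth $\eta/d_n$ has length of order $d_n^{-1/2}$.

If $|w|=|c_n|e^{d_nt}$, we can write $w=c_ne^{d_n\zeta_0}$ with $\Re\zeta_0=t$ and $|\Im\zeta_0-y|\le\pi/d_n$. By Rouch\'e's theorem, the equation $d_n(\zeta-\zeta_0)=\Sigma_n(g^{-1}(\zeta))$ has a solution with $|\zeta-\zeta_0|<\eta/d_n$, once $|\Sigma_n|<\eta$ on $\overline D$. Thus $w\in f^n(D)$. Since $\eta$ is arbitrary, the result follows.
\end{proof}

\section{Round annuli in the Fatou set}

\begin{proof}[Proof of Theorem~\ref{gaps}]
Put $K=\max\{e^{12},32(1+\alpha)/\alpha\}$. All estimates below hold for $s\ge R(f,\alpha)$.

{\it (a)} By Lemma~\ref{omit} part~(b) and induction, $A(M^n(s),4M^n(S/4))\subset F(f)$ for $n\ge0$. So $f$ omits two fixed points of $J(f)$ in these annuli. By Lemma~\ref{omit} part~(a), $|f|>1$ in $\overline A(2M^n(s),2M^n(S/4))$. Since $M^n(2s)\ge2M^n(s)$, the interval $(2s,S/4)$ is a gap, and hence so is $(Ks,S/K)$.

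{\it (b)} By Lemma~\ref{omit} part~(a), $|f|>1$ in $A(2s,S/2)$. Lemma~\ref{monomial} then gives $f(z)=\gamma z^ke^{kE(z)}$, with $k\ge2$ and
\[
|E(z)|\le\frac{4s}{|z|}+\frac{16|z|\log S}{S},\;\;\text{for }4s\le|z|\le S/4.
\]
Thus $|E|\le2$ on the circles of radii $4s$ and $Ks$. On the circle of radius $S/K$ we have $|E|\le1+\frac12\log(S/s)$, because $\log(S/s)\ge\frac{\alpha}{1+\alpha}\log S$. Writing $\ell=\log|\gamma|+k\log s$, we deduce that
\[
\log M(s)\le\log M(4s)\le\ell+4k,
\]
and that $\log|f|\ge\ell+k(\log K-2)$ on both boundary circles of $A(Ks,S/K)$. By the minimum principle,
\[
\log|f|-\log M(s)\ge2(\log K-6)\ge\log K
\]
throughout this annulus. Since also $M(S/K)\le M(S)/K$, we obtain
\[
f\bigl(\overline A(Ks,S/K)\bigr)\subset\overline A(KM(s),M(S)/K).
\]
Now $(M(s),M(S))$ is again a gap, and $M(S)\ge M(s)^{1+\alpha}$ because $\phi(x)/x$ is increasing. So the inclusion can be iterated. Hence $f^n\to\infty$ uniformly in $A(Ks,S/K)$, which proves part~(b).

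Suppose next that $(s,S)$ is a gap with $M^n(s)\to\infty$. The sequence $\log M^n(S)/\log M^n(s)$ is eventually non-decreasing and greater than $1$. So part~(b) applies to $(M^n(s),M^n(S))$, for some $\alpha$ and all large $n$. The resulting annuli in $F(f)$ surround points of $J(f)$, so they lie in {\mcwd}s.

Conversely, in the situation of Theorem~A choose $\alpha>0$ with $S_n\ge s_n^{1+2\alpha}$ for large $n$. By part~(a), $(Ks_n,S_n/K)$ is a gap. Let $(s_n',S_n')$ be the largest gap containing it. By Picard's theorem, $S'_n<\infty$ and $s_n'\to\infty$. Part~(b) and the maximality of $B_n$ give $A(Ks_n',S_n'/K)\subset B_n$. Hence $s_n/s_n'$ and $S_n/S_n'$ lie in $[1/K,K]$ for large $n$.
\end{proof}

\section{Functions of finite order}

The key point is that, for finite order, the degrees $k_n$ are small enough for the whole exponent $k_nE_n$ in \eqref{onestep} to be negligible.

\begin{lemma}\label{small}
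Let $f$ and $U$ be as in Theorem~\ref{main}, with $f$ of finite order. Then $k_n=r_n^{o(1)}$. Moreover, there exists $\alpha>0$ such that $f(w)\sim\gamma_nw^{k_n}$ as $n\to\infty$, uniformly for $w\in A_n=\overline A(r_n^{1-\alpha},r_n^{1+\alpha})$.
\end{lemma}

\begin{proof}
Taking $w=f^n(z_0)$ in \eqref{onestep} and using \eqref{growth}, we obtain $\log|\gamma_n|=o(k_n\log r_n)$. By \eqref{factor}, the mean of $\log|f|$ over the circle of radius $\rho<S_n$ is at least $\log|\gamma_n|+k_n\log\rho$. So, for each $\eps\in(0,1)$ and large $n$,
\[
k_n\le\tfrac12\eps k_n\log r_n\le\log M(r_n^\eps)\le r_n^{\eps(\sigma+1)},
\]
where $\sigma$ is the order of $f$. This proves the first claim. If $a<1-2\alpha$ and $1+2\alpha<b$, then $|E_n|\le r_n^{-\alpha/2}$ in $A_n$ for large $n$, by \eqref{Ebound}. Hence $k_nE_n\to0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{taylor}]
Suppose first that intervals $(u_n,v_n)$ as in part~(a) exist, and let $k$ be the value of $\nu$ on $(u_n,v_n)$. For large $n$ we have $k\ge2$ and $v_{n+1}/u_{n+1}=(v_n/u_n)^k$, so $v_n/u_n\to\infty$. The term $a_kz^k$ is maximal on both circles $|z|=u_n$ and $|z|=v_n$. So, for $4u_n\le|z|\le v_n/4$,
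\[
|f(z)-a_kz^k|\le2|a_kz^k|\sum_{j\ge1}4^{-j}=\tfrac23\mu(|z|)
\quad\text{and}\quad16u_{n+1}\le\mu(|z|)\le\tfrac1{16}v_{n+1}.
\]
Thus $f$ maps $\overline A(4u_n,v_n/4)$ into $\overline A(4u_{n+1},v_{n+1}/4)$, and so it has a {\mcwd}.

Now suppose that $f$ has a {\mcwd}. By Lemma~\ref{small} and Cauchy's estimates, $\nu(|w|)=k_n$ and $\mu(|w|)\sim|\gamma_nw^{k_n}|$ for $w\in A_n$ and large $n$. Let $\psi(w)$ denote either $\mu(|w|)$ or $|g(w)|$, where $g$ is as in part~(b). In both cases Lemma~\ref{small} gives a constant $C$ such that
\[
\bigl|\log\psi(w)-\log r_{n+1}-k_n\log|w/r_n|\bigr|\le C,\;\;\text{for }w\in A_n\text{ and large }n.
\]
Put
\[
A_n'=\bigl\{w:\bigl|\log|w/r_n|\bigr|\le\alpha d_n/(2\kappa)-C\bigr\}.
\]
For large $n$, this is a non-degenerate annulus contained in $A_n$. Since $d_{n+1}=k_nd_n$ and $k_n\ge2$, we have $\psi(A_n')\subset A'_{n+1}$. For $\psi=\mu(|\cdot|)$ this provides the intervals required in part~(a). For $\psi=|g|$ it shows that $A_n'\subset F(g)$ for large $n$. As $g$ is transcendental, this proves part~(b).
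\end{proof}

\section{Wandering domains of finite connectivity}

In this section we prove Theorem~\ref{classify}. We use standard quasiconformal deformation and surgery (see \cite{BF}), which were first applied to domains of this kind in \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{classify} part~(b)]
For large $n$, the degree of a covering $f:U_n\to U_{n+1}$ between doubly connected wandering domains is the number of zeros of $f$ in $\{z:|z|<r_n\}$. These numbers are non-decreasing and, by Lemma~\ref{monomial}, unbounded. Conversely, Example~\ref{ex2} realises every such sequence.

To adjust the moduli, choose conformal maps $\chi_n$ of the $U_n$ onto annuli $A(1,R_n)$ such that $\chi_{n+1}(f(z))=\chi_n(z)^{k_n}$, for large $n$. For $\tau>0$, the Beltrami coefficient of $w\mapsto w|w|^{\tau-1}$ is invariant under power maps. Pull it back by the $\chi_n$, spread it over the grand orbit of $U$ by $f$, and extend it by zero. Integrating this $f$-invariant coefficient gives a conjugate entire function for which the moduli are multiplied by $\tau$.
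\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify} part~(a)]
The conditions are conformally invariant. Let $U$ be a {\mcwd} of finite connectivity. Since $J(f)$ has no isolated points, no complementary component of $U$ is a point. The outer boundary component $\Gamma$ has positive harmonic measure. By \cite[Theorem~1.6(d)]{BRS}, this implies that $b<\infty$ and $h=a+(b-a)\omega(\cdot,\Gamma,U)$. For large $n$, the domain $V_n$ contains curves generating the homology of $U$. Since $\Phi_n$ is single-valued, the periods of the conjugate of $h$ lie in $(2\pi\kappa/d_n)\Z$. So the conditions are necessary.

Suppose now that $\Omega$ satisfies the conditions. Let $\omega=\omega(\cdot,\Gamma,\Omega)$ have conjugate $\tilde\omega$. Then $Q_0=\exp(2\pi(\omega+i\tilde\omega)/\lambda)$ is a proper map of $\Omega$ onto $A(1,e^{2\pi/\lambda})$, of degree $q$ say. Only $\Gamma$ corresponds to the outer circle.

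By part~(b), after relabelling, there is a {\tef} $F$ with doubly connected wandering domains $U_0,U_1,\dots$, each surrounding the previous one, such that $F:U_n\to U_{n+1}$ is a covering whose degree $k_n$ is a multiple of $q$. Put $d=k_0k_1$. We can prescribe the modulus of $U_1$, so the $(d/q)$th power of $Q_0$ yields a proper map $Q:\Omega\to U_1$ of degree $d$. Again only $\Gamma$ corresponds to the outer boundary.

{\it Step 1: extension of $Q$ to a polynomial.}
Choose disjoint essential analytic Jordan curves in $U_1$ with all critical values of $Q$ between them. Let $D^-$ be the inside of the inner curve, and let $D^+\subset\widehat\C$ be the outside of the outer curve. Fix a point $p^-$ in the bounded component of $\C\setminus U_1$, and put $p^+=\infty$.

Each component of $Q^{-1}(D^\pm\cap U_1)$ is an unbranched covering of the annulus $D^\pm\cap U_1$. It can therefore be identified with the part over $U_1$ of a disc that covers $D^\pm$, branched only over $p^\pm$. Attaching these discs, one to each end of $\Omega$, gives a Riemann sphere. On it $Q$ extends to a rational map of degree $d$ with a single pole. Thus there is a polynomial $P$ of degree $d$, with all finite critical values in $U_1\cup\{p^-\}$, such that $P^{-1}(U_1)$ is conformally equivalent to $\Omega$.

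{\it Step 2: surgery.}
Let $L_n$ be the core curve of $U_n$, and let $\Delta_n$ be its inside. Then $P^{-1}(\Delta_2)$ is a Jordan domain with analytic boundary. Let $\chi$ map $\Delta_0$ conformally onto it. Both $P\circ\chi$ and $F^2$ are orientation-preserving $d$-fold coverings of $L_2$ by $L_0$. So there is an orientation-preserving diffeomorphism $\psi$ of $L_0$ with $P\circ\chi\circ\psi=F^2$ on $L_0$.

Take a closed collar $T\subset\overline{\Delta_0}$ of $L_0$ so thin that $P(\chi(T))\subset U_2$. Extend $\psi$ to a diffeomorphism of $\overline{\Delta_0}$ that is the identity outside $T$. Define
\[
H=P\circ\chi\circ\psi\;\text{ in }\overline{\Delta_0},\qquad H=F^2\;\text{ in }\C\setminus\overline{\Delta_0}.
\]
This map is quasiregular, and analytic outside $T$. It sends $T$ into $\bigcup_{n\ge1}U_n$, which is forward invariant and disjoint from $\overline{\Delta_0}$. So each orbit meets $T$ at most once. Hence there is a quasiconformal map $\Psi$ of $\C$ such that $f=\Psi\circ H\circ\Psi^{-1}$ is entire, and $\Psi$ is conformal on every open set whose orbit avoids $T$. The function $f$ is transcendental, since $H$ has infinite degree.

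The domain $\Omega'=\chi^{-1}(P^{-1}(U_1))$ is a component of $H^{-1}(U_1)$ whose orbit avoids $T$. Thus $\Psi(\Omega')$ is a component of $f^{-1}(\Psi(U_1))$ and is conformally equivalent to $\Omega$.

{\it Step 3: $\Psi(U_1)$ is a Fatou component of $f$.}
We have $H^n\to\infty$ uniformly in $U_1$. If $\Psi(U_1)$ were not a whole Fatou component, then $H^n\to\infty$ uniformly near some $\zeta\in\partial U_1$. The orbit of $\zeta$ avoids $\overline{\Delta_0}$, so the same would hold for all orbits starting in a smaller neighbourhood of $\zeta$. There $F^{2n}=H^n\to\infty$ uniformly, contradicting $\zeta\in J(F)$.

It follows that $\Psi(\Omega')$ is a Fatou component of $f$, as required.
\end{proof}

\section{Examples}

The first two examples are analysed with the following lemma. Given positive numbers $D_n\to\infty$, we call $t_n(z)=(\log|z|)/D_n$ the {\it level} of $z$ at time $n$.

\begin{lemma}\label{levels}
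Let $0\le a<1<b\le\infty$, $\alpha_n\to a$ and $\beta_n\to b$, and put $Z_n=\{z:\alpha_n\le t_n(z)\le\beta_n\}$. Suppose that $f$ is a {\tef} such that
\[
|t_{n+1}(f(z))-t_n(z)|\le\eta_n,\;\;\text{for }z\in Z_n\text{ and large }n,
\]
where $\eta_n>0$ and $\sum\eta_n<\infty$. Suppose also that, along some sequences of times, $f$ has zeros whose levels tend to $a$, and zeros whose levels tend to $b$.
\begin{itemize}
\item[(a)] There are a {\mcwd} $U$ and $z_0\in U$ such that $\log r_n\sim D_n$, $\inf h=a$ and $\sup h=b$.
\item[(b)] Put $\sigma_n=2\sum_{m\ge n}\eta_m$. If, for large $n$, we have $\alpha_n\le a-\sigma_n$, $\beta_n\ge b+\sigma_n$ and $f'\ne0$ in $Z_n$, then $U_n$ is doubly connected for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it (a)} Let $I\subset(a,b)$ be a compact interval with $1$ in its interior. For large $n$, an orbit that has level in $I$ at time $n$ lies in $Z_m$ at all times $m\ge n$. Its levels converge, uniformly, to a positive limit within $\sigma_n$ of the initial level. So $\{z:t_n(z)\in I\}$ lies in a {\mcwd} $U_n$, and $f(U_n)=U_{n+1}$ for large $n$.

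The limiting level is continuous, so it equals $1$ at some point $w\in U_{n_0}$, for a large $n_0$. Let $U$ be a component of $f^{-n_0}(U_{n_0})$ and take $z_0\in U$ with $f^{n_0}(z_0)=w$. Then $\log r_n\sim D_n$. For every $I$ and all large $n$, the annulus $B_n$ contains $\{z:t_n(z)\in I\}$, but it contains no zero of $f$. So the limits in Theorem~A are $a$ and $b$.

{\it (b)} Put $W_n=\{z:a-\sigma_n<t_n(z)<b+\sigma_n\}$. For large $n$, $f(\partial W_n)$ does not meet $W_{n+1}$. Let $C\subset U_n$ be a continuum containing the circle of level~$1$ at time $n$. Since $a<h<b$, we have $f^{m-n}(C)\subset W_m$ for large $m$. Each connected set $f^{j-n}(C)$ meets $W_j$, so downward induction on $j$ gives $C\subset W_n$.

Thus $U_n\subset W_n$, and $\bigcup_{m\ge n}U_m$ contains no critical points of $f$. By \cite[Theorem~1.7(a)]{BRS}, this is equivalent to $U_n$ being doubly connected.
\end{proof}

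\begin{example}\label{ex1}
Let $0\le a<1<b\le\infty$. Put $D_n=2^{n(n-1)/2}$, $a_n^*=\max\{a,1/n\}$, $b_n^*=\min\{b,n\}$, $\xi_n=\exp(a_n^*D_n)$ and $\zeta_n=\exp(b_n^*D_n)$. Then
\[
f(z)=z^{63}\prod_{n=6}^\infty\Bigl(1+\frac z{\xi_n}\Bigr)\Bigl(1+\frac z{\zeta_n}\Bigr)^{2^n-1}
\]
has the properties stated in Theorem~\ref{sharp}.
\end{example}

\begin{proof}
For $n\ge6$ we have $\xi_n<\zeta_n<\xi_{n+1}$, and $f$ has $2^n$ zeros in $\{z:|z|\le\xi_n\}$. Since $\log\xi_n\ge D_n/n$, the order of $f$ is zero. Let $-\rho$ run through the non-zero zeros of $f$. For $\xi_n<|w|<\zeta_n$, formula \eqref{onestep} holds with $k_n=2^n$,
\[
0\le-\log\gamma_n=\sum_{\rho\le\xi_n}\log\rho\le D_n+2^nnD_{n-1}=(2n+1)D_n,
\]
and, as in \eqref{Edef},
\begin{equation}\label{Eexample}
2^nE_n(w)=\sum_{\rho\le\xi_n}\log\Bigl(1+\frac\rho w\Bigr)+\sum_{\rho\ge\zeta_n}\log\Bigl(1+\frac w\rho\Bigr).
\end{equation}
With $\alpha_n=a_n^*+1/n$ and $\beta_n=b_n^*-1/n$, the right-hand side of \eqref{Eexample} is $O(2^ne^{-D_n/n})$ in $Z_n$. So Lemma~\ref{levels} part~(a) applies, with $\eta_n=(2n+2)2^{-n}$.

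Let $h=t$ on an arc $\Gamma\subset U$, so that $\theta=\min\{t-a,b-t\}$. The upper bound in Theorem~\ref{sharp} follows from Theorem~\ref{main}. For the lower bound, \eqref{Phi}, \eqref{Sigma} and \eqref{growth} show that
\[
\log|f^n(z)|=C_n-\Re E_n(f^n(z))+o(r_n^{-2\theta}),\;\;\text{for }z\in\Gamma,
\]
where $C_n$ is independent of $z$. On $\Gamma$ the function $\Phi_n$ has constant modulus but is not constant. So the oscillation of its argument is a positive multiple of $d_n$. For large $n$, it follows that $f^n(\Gamma)$ contains points $w_+>0$ and $w_-<0$, both of modulus $r_n^{t+o(1)}$.

Every term in \eqref{Eexample} is positive at $w_+$ and negative at $w_-$. Hence
\[
2^n\bigl(E_n(w_+)-E_n(w_-)\bigr)\ge\log\Bigl(1+\frac{\xi_n}{w_+}\Bigr)+\log\Bigl(1+\frac{w_+}{\zeta_n}\Bigr)\ge r_n^{-\theta+o(1)}.
\]
Since $2^n=r_n^{o(1)}$, this completes the proof.
\end{proof}

\begin{example}\label{ex2}
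For every unbounded, eventually non-decreasing sequence $(k_n)$ of positive integers, there is a {\tef} with a wandering domain $U$ such that, for large $n$, $U_n$ is doubly connected and $f:U_n\to U_{n+1}$ has degree $k_n$.
\end{example}

\begin{proof}
After changing finitely many terms, we can assume that $24\le k_0\le k_1\le\cdots$. Put $D_0=1$, $D_{n+1}=k_nD_n$ and $m_n=k_{n+1}-k_n$. Choose $l_n\in\{0,1\}$ with $l_n\le m_n$ such that $\sum l_n/k_{n+1}<\infty$, and such that each of $l_n=1$ and $m_n>l_n$ holds infinitely often. Define
\[
\eta_n=\frac1{D_{n+1}}\Bigl(1+\sum_{j<n}(3m_jD_j+l_jD_{j+1})\Bigr).
\]
Then $\sum\eta_n<\infty$, because $\sum_{n>j}1/D_{n+1}\le2/D_{j+2}$, while $m_jD_j/D_{j+2}=1/k_j-1/k_{j+1}$ and $D_{j+1}/D_{j+2}=1/k_{j+1}$.

With $\sigma_n$ as in Lemma~\ref{levels}, put $\eps_n=\min\{1/8,\,\sigma_n+1/(n+1)\}$,
\[
\xi_n=\exp\bigl((\tfrac12-2\eps_n)D_n\bigr),\qquad\zeta_n=\exp\bigl((2+2\eps_n)D_n\bigr),
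\]
and
\[
f(z)=z^{k_0}\prod_{l_n=1}\Bigl(1+\frac z{\xi_{n+1}}\Bigr)\prod_{m_n>l_n}\Bigl(1+\Bigl(\frac z{\zeta_n}\Bigr)^{m_n-l_n}\Bigr).
\]
Each term of the sequence $\xi_0,\zeta_0,\xi_1,\zeta_1,\dots$ is at least twice the previous one, and $f$ has $k_n$ zeros in $\{z:|z|\le\xi_n\}$.

Take $\alpha_n=\frac12-\eps_n$ and $\beta_n=2+\eps_n$. In $Z_n$, both $\xi_n/|z|$ and $|z|/\zeta_n$ are at most $e^{-\eps_nD_n}$, which tends to $0$. Since $mx^m\le x$ for $m\in\N$ and $0\le x\le\frac12$, we obtain
\[
f(z)\sim\gamma_nz^{k_n}\quad\text{and}\quad zf'(z)/f(z)=k_n+o(1),
\]
uniformly in $Z_n$, where $0\le-\log\gamma_n\le\eta_nD_{n+1}-1$. So both parts of Lemma~\ref{levels} apply, with $a=\frac12$ and $b=2$. The degree of $f:U_n\to U_{n+1}$ is the number of zeros inside the circle of level $1$, which is $k_n$.
\end{proof}

Our last example shows that Theorem~\ref{taylor} does not extend to infinite order.

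\begin{example}\label{ex3}
Let $R_1=10$, $R_2=100$, $m_n=4R_{n+1}$ and $R_{n+2}=R_{n+1}^{2nm_n}$, and put
\[
\Pi(z)=\prod_{n=1}^\infty\bigl(1+(z/R_n)^{m_n}\bigr).
\]
Then $f(z)=e^z\Pi(z)$ has a {\mcwd}, but
\[
f_1(z)=(\cos z+\sin z)\Pi(z)\quad\text{and}\quad f_2(z)=(e^z-1)\Pi(z)
\]
do not. The Taylor coefficients of $f_1$ agree with those of $f$ up to sign, and $M(r,f_2-f)=e^{-r}M(r,f)$.
\end{example}

\begin{proof}
Let $n$ be large and $z\in\overline A(2R_n,R_{n+1}/2)$. The first $n$ factors of $\Pi(z)$ have moduli between $1$ and $R_{n+1}^{m_n}$, and the $n$th has modulus at least $2^{m_n}-1$. The product of the remaining factors is close to $1$. Hence
\[
2R_{n+1}\le\tfrac12e^{-R_{n+1}}(16^{R_{n+1}}-1)\le|f(z)|\le2e^{R_{n+1}}R_{n+1}^{nm_n}\le\tfrac12R_{n+2}.
\]
So $f$ maps each of these annuli into the next, and it has a {\mcwd}.

On the other hand, $f_1$ and $f_2$ vanish along arithmetic progressions. So they have zeros in every annulus $A(r,2r)$ with $r$ large. By Theorem~A, neither has a {\mcwd}.

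The coefficient of $z^j$ in $\cos z+\sin z$ is $\pm1/j!$, with a sign depending only on $j$ modulo $4$. Since $\Pi$ is a power series in $z^4$, the statement about $f_1$ follows. The statement about $f_2$ holds because $\Pi$ has non-negative coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba76} I.~N. Baker, An entire function which has wandering domains, {\it J. Austral. Math. Soc. Ser. A} 22 (1976), 173--176.

\bibitem{Ba84} I.~N. Baker, Wandering domains in the iteration of entire functions, {\it Proc. London Math. Soc.} (3) 49 (1984), 563--576.

\bibitem{B93} W. Bergweiler, Iteration of meromorphic functions, {\it Bull. Amer. Math. Soc.} 29 (1993), 151--188.

\bibitem{BRS} W. Bergweiler, P.~J. Rippon and G.~M. Stallard, Multiply connected wandering domains of entire functions, {\it Proc. London Math. Soc.} (3) 107 (2013), 1261--1301. Results are numbered as in the 2011 preprint arXiv:1109.1794.

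\bibitem{BF} B. Branner and N. Fagella, {\it Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem{EMR} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, Wandering dynamics of transcendental functions, arXiv:2602.09952.

\bibitem{F22} G.~R. Ferreira, Multiply connected wandering domains of meromorphic functions: internal dynamics and connectivity, arXiv:2108.09171.

\bibitem{FR} G.~R. Ferreira and L. Rempe, Classifying multiply connected wandering domains, arXiv:2405.12165.

\bibitem{KS} M. Kisaka and M. Shishikura, On multiply connected wandering domains of entire functions, in {\it Transcendental dynamics and complex analysis}, Cambridge University Press, 2008, 217--250.

\bibitem{MRW} D. Mart\'i-Pete, L. Rempe and J. Waterman, Bounded Fatou and Julia components of meromorphic functions, arXiv:2204.11781.

\bibitem{RS15} P.~J. Rippon and G.~M. Stallard, Annular itineraries for entire functions, arXiv:1301.1328.

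\bibitem{S13} D.~J. Sixsmith, On fundamental loops and the fast escaping set, arXiv:1301.2676.

\bibitem{Z06} J.-H. Zheng, On multiply-connected Fatou components in iteration of meromorphic functions, {\it J. Math. Anal. Appl.} 313 (2006), 24--37.

\end{thebibliography}

\end{document}
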